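\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Chi}{\operatorname{Chi}}

\subjclass[2020]{47A16, 37A25}
\keywords{Weighted shift, frequent hypercyclicity, invariant measure, chaos, directed tree}

\begin{document}

\title[Frequent hypercyclicity of weighted shifts on $\ell^p$-sums]{Frequent hypercyclicity of weighted shifts on $\ell^p$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

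\begin{abstract}
We characterize in terms of the operator weights $T_k$ the frequently hypercyclic unilateral shifts $B_{(T_k)}$ on an $\ell^p$-sum of arbitrary separable Banach spaces $X_k$, and we show that they coincide with the reiteratively hypercyclic ones. If the spaces $X_k$ are reflexive, this also holds for bilateral shifts, and the same condition characterizes the existence of a strongly mixing measure with full support. If their dimensions are bounded, it characterizes chaos. Without any assumption, it characterizes $\mathcal{U}$-frequent hypercyclicity. Three counterexamples show that these restrictions cannot be dropped. As an application, we determine the frequently hypercyclic weighted shifts on the $\ell^p$-space of any countable directed tree.
\end{abstract}

\maketitle

\section{Introduction}

For weighted shifts on $\ell^p$, $1\le p<\infty$, many dynamical properties that are different in general turn out to coincide. Bayart and Ruzsa \cite{BR} proved that chaos, frequent hypercyclicity and $\mathcal U$-frequent hypercyclicity are equivalent for these operators. Reiterative hypercyclicity and hereditary frequent hypercyclicity were added to the list in \cite{BMPP} and \cite{BGMM}. We determine what becomes of this theorem when the weights are operators. The notions involved are the following.

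\begin{definition}
Let $T$ be an operator on a separable Banach space $X$ and put $N_T(x,O)=\{n\ge0:T^nx\in O\}$.
\begin{enumerate}
\item $T$ is frequently (resp. $\mathcal U$-frequently, reiteratively) hypercyclic if, for some $x\in X$, the set $N_T(x,O)$ has positive lower (resp. upper, upper Banach) density whenever $O$ is open and non-empty.
\item $T$ is hereditarily frequently hypercyclic if, given non-empty open sets $(O_i)_{i\ge1}$ and sets $(A_i)_{i\ge1}$ of positive lower density, there is $x\in X$ such that every set $N_T(x,O_i)\cap A_i$ has positive lower density.
\item $T$ is chaotic if it has a dense orbit and its periodic points are dense.
\end{enumerate}
\end{definition}

We work in the setting of Menet and Papathanasiou \cite{MP}. Throughout, $1\le p<\infty$, $J$ is $\N=\{1,2,\dots\}$ or $\Z$, and $(X_k)_{k\in J}$ are separable Banach spaces, not all equal to $\{0\}$. Given operators $T_k:X_k\to X_{k-1}$ with $\sup_k\|T_k\|<\infty$, the shift $B=B_{(T_k)}$ acts on the $\ell^p$-sum $Y=\ell^p((X_k)_k,J)$ by
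\[B(x_k)_{k\in J}=(T_{k+1}x_{k+1})_{k\in J}.\]
When $X_k=X$ and $T_k=T$ for all $k$, we write $B_T$ and $\ell^p(X,J)$. When $J=\N$, we agree that $X_k=\{0\}$ for $k\le0$. We put $T_{k,n}=T_{k+1}\cdots T_n$ for $k<n$ and $T_{n,n}=I$. Each $X_k$ is regarded as a subspace of $Y$, so that $B^nz=T_{k-n,k}z$ for $z\in X_k$.

Hypercyclicity, weak mixing, mixing and chaos of $B$ are characterized in \cite{MP}. Frequent hypercyclicity is characterized there only for $B_T$ on $\ell^1(X,\Z)$. In general, it implies that
\begin{equation}\label{old}
\sum_{n\ge1}\inf\{\|z\|^p:z\in T_{k,k+n}^{-1}U\}+\sum_{n\ge1}\inf\{\|z\|^p:z\in T_{k-n,k}U\}<\infty
\end{equation}
for all non-empty open sets $U\subset X_k$. However, it does not follow from \eqref{old} and it does not imply chaos \cite[Theorem 3.13, Propositions 3.15 and 3.17]{MP}. Recently, Chen, Dong and Zhou \cite{CDZ} observed that \eqref{old} is also necessary for $\mathcal U$-frequent hypercyclicity. They extended the Bayart--Ruzsa theorem to shifts on lattice graphs of finite width, which are particular shifts $B_{(T_k)}$ with $\dim X_k$ bounded. Two questions remain. The first one is a part of \cite[Question 1]{MP}, and it was raised for shifts on trees in \cite{GP}.

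\begin{question}
Which sequences $(T_k)$ give a frequently hypercyclic shift?
\end{question}
\begin{question}
Which of the equivalences known for scalar weights hold for operator weights?
\end{question}

The right condition differs from \eqref{old} in two ways: the infimum is taken outside the sum, and the sum runs only over a positive proportion of the times.

\begin{definition}\label{energy}
A set $U\subset X_k$ has \emph{finite energy} if there are $C,\delta>0$ such that, for infinitely many $N$, some set $F\subset\{1,\dots,N\}$ with $|F|\ge\delta N$ satisfies
\[\max_{m\in F}\ \inf\Big\{\sum_{n\in F}\|T_{k+m-n,k+m}z\|^p: z\in T_{k,k+m}^{-1}U\Big\}<C.\]
\end{definition}

This condition involves one coordinate at a time and only finite sums. The sums need not be small, and the sets $F$ attached to different $N$ or to different $U$ need not be related. Our main result is the following.

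\begin{theorem}\label{main}
Consider the following assertions:
\begin{enumerate}[\upshape (1)]
\item for every $k\in J$, every non-empty open subset of $X_k$ has finite energy;
\item $B$ is reiteratively hypercyclic;
\item $B$ is $\mathcal U$-frequently hypercyclic;
\item $B$ is frequently hypercyclic;
\item $B$ is hereditarily frequently hypercyclic;
\item $B$ has a strongly mixing invariant probability measure with full support;
\item $B$ is chaotic.
\end{enumerate}
Then {\upshape(1)--(3)} are always equivalent. Moreover,
\begin{enumerate}[\upshape (a)]
\item {\upshape(1)--(5)} are equivalent if $J=\N$;
\item {\upshape(1)--(6)} are equivalent if $T_k$ is weakly compact for infinitely many $k>0$, in particular if the spaces $X_k$ are reflexive;
\item {\upshape(1)--(7)} are equivalent if $\sup_k\dim X_k<\infty$.
\end{enumerate}
\end{theorem}

One would like to remove the assumptions in (a), (b) and (c). This is impossible, and the assumption in (c) cannot even be relaxed to any rate of growth.

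\begin{theorem}\label{sharp}
Let $1\le p<\infty$.
\begin{enumerate}[\upshape (a)]
\item There is an operator $T$ on $X=\ell^1$ such that $B_T$ is $\mathcal U$-frequently hypercyclic but not frequently hypercyclic on $\ell^p(X,\Z)$.
\item There is an operator $T$ on $X=\ell^1$ such that $B_T$ is frequently hypercyclic on $\ell^p(X,\N)$ and has no invariant probability measure except $\delta_0$.
\item For any positive integers $d_k\to\infty$, there is a frequently hypercyclic unilateral shift with $\dim X_k\le d_k$ for all $k$ which has no unimodular eigenvalue and is not chaotic. It can be chosen to be a weighted shift on a rooted tree.
\end{enumerate}
\end{theorem}

Frequently hypercyclic operators without non-trivial invariant measures or without unimodular eigenvalues are already known. Zhao \cite{Z} shows that a shift from \cite{BGMM} has the first property, and obtains Hilbert space operators with the second one from an eigenvalue-free shift of Steenbeck. The point of (b) and (c) is that such examples exist just outside the assumptions of Theorem~\ref{main}. We do not characterize frequent hypercyclicity for general bilateral shifts, where Theorem~\ref{sharp}(a) shows that a stronger condition is needed, and we do not consider $c_0$-sums.

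In Section~\ref{reit}, we deduce (1) from reiterative hypercyclicity and we associate a stationary process with each set of finite energy. In Section~\ref{fhc}, we superpose these processes to prove Theorem~\ref{main}. Section~\ref{trees} deals with trees, for which (1)--(5) are always equivalent, and contains the proof of Theorem~\ref{sharp}(c). The other two counterexamples are given in Section~\ref{counter}.

\section{Reiterative hypercyclicity and finite energy}\label{reit}

We begin with the easy implication.

\begin{prop}\label{nec}
If $B$ is reiteratively hypercyclic, then every non-empty open set $U\subset X_k$ has finite energy.
\end{prop}
\begin{proof}
Choose $r>0$ such that $O=\{x\in Y:x_k\in U,\ \|x\|<r\}$ is non-empty. There is $\delta>0$ such that, for infinitely many $N$, some iterate $x$ of a reiteratively hypercyclic vector satisfies $|F'|\ge2\delta N$, where $F'=N_B(x,O)\cap[1,N]$. For $m\in F'$, the vector $z_m=x_{k+m}\in X_{k+m}$ satisfies $B^mz_m\in U$. Moreover,
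\[\sum_{m\in F'}\sum_{n\in F'}\|B^nz_m\|^p\le\sum_{n\in F'}\|B^nx\|^p<r^p|F'|.\]
The inner sum is therefore less than $2r^p$ for at least half of the elements $m$ of $F'$. We take for $F$ the set of these elements.
\end{proof}

The vectors $z$ of Definition~\ref{energy} need not accumulate anywhere, so we only keep track of the norms along their orbits. Given $U\subset X_k$, we call $a\in[0,\infty)^\Z$ a \emph{profile} of $U$ if there are $m_l\to\infty$ and $z_l\in X_{k+m_l}$ such that
\begin{equation}\label{profile}
B^{m_l}z_l\in U\quad\text{and}\quad\lim_{l\to\infty}\|B^{m_l-j}z_l\|^p=a_j\quad\text{for every } j\in\Z.
\end{equation}
The set of profiles is denoted by $\mathcal P(U)$. We also use an extra symbol $*$, all of whose coordinates $*_j$ are $0$ by convention.

The next lemma produces a stationary sequence of profiles from a limit of empirical measures. Such limits were applied to the orbits themselves, in reflexive and dual spaces, in \cite{GM} and \cite{GL}.

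\begin{lemma}\label{corr}
Let $U\subset X_k$ have finite energy. Let $\tau$ be the shift on $\Omega=(\mathcal P(U)\cup\{*\})^\Z$ given by $(\tau\omega)(m)=\omega(m+1)$, and let $f_j(\omega)=\omega(j)_j$. There is a $\tau$-invariant probability measure $\mu$ on $\Omega$ such that
\[\mu(\omega(0)\ne*)>0\quad\text{and}\quad\sum_{j\in\Z}f_j<\infty\quad\mu\text{-almost everywhere}.\]
\end{lemma}
\begin{proof}
Let $Q$ be the compact metrizable space obtained by adding $*$ to $[0,\infty]^\Z$ as an isolated point. We define $\tau$ and $f_j$ on $Q^\Z$ by the same formulas. The set $G=\{\omega:\omega(0)\ne*\}$ is clopen and $h=\sum_jf_j$ is lower semicontinuous.

For $z\in X_{k+m}$, define $a(z)\in Q$ by $a(z)_j=\|B^{m-j}z\|^p$ if $j\le m$ and $a(z)_j=\infty$ if $j>m$. Let $Q_M$ be the closure of
\[\{*\}\cup\{a(z): m\ge M,\ z\in X_{k+m},\ B^mz\in U\}\]
and let $Q_\infty=\bigcap_{M\ge1}Q_M$. The finite-valued sequences in $Q_\infty\setminus\{*\}$ are exactly the profiles of $U$. With $K=\max(1,\|B\|^p)$, every $a\in Q_\infty$ satisfies $a_j\le Ka_{j+1}$ for all $j$. Consequently,
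\begin{equation}\label{growth}
h(\tau\omega)=\sum_j\omega(j+1)_j\le Kh(\omega)\quad\text{for all }\omega\in Q_\infty^\Z.
\end{equation}

Take $N$ and $F$ as in Definition~\ref{energy}. For $m\in F$, choose $z_m\in X_{k+m}$ with $B^mz_m\in U$ and $\sum_{n\in F}\|B^nz_m\|^p<C$. Put $\omega_N(m)=a(z_m)$ if $m\in F$ and $\omega_N(m)=*$ otherwise. Then $h(\tau^n\omega_N)=\sum_{m\in F}\|B^nz_m\|^p$ for $n\ge0$, so that $\mu_N=\frac1N\sum_{n=1}^N\delta_{\tau^n\omega_N}$ satisfies
\[\mu_N(G)\ge\delta,\qquad\int_Gh\,d\mu_N\le C,\qquad\mu_N(\omega(0)\in Q_M)\ge1-\frac MN.\]
A weak limit point of $(\mu_N)$ is $\tau$-invariant, satisfies the first two inequalities and is carried by $Q_\infty^\Z$. It thus has an ergodic component $\mu$ carried by $Q_\infty^\Z$ such that $\mu(G\cap\{h<\infty\})>0$. By \eqref{growth} and ergodicity, $h<\infty$ almost everywhere. Finally, all the numbers $\omega(m)_j=f_j(\tau^{m-j}\omega)$ are almost surely finite, so $\mu$ is carried by $\Omega$.
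\end{proof}

We now improve the ergodic properties of this process. An invertible probability-preserving system $(\Sigma,\PP,\sigma)$ is a \emph{$K$-system} if there is a sub-$\sigma$-algebra $\F_0$ such that the $\sigma$-algebras $\F_n=\sigma^{-n}\F_0$, $n\in\Z$, decrease, generate the whole $\sigma$-algebra and have trivial intersection. We use the standard facts that Bernoulli shifts and countable products of $K$-systems are $K$-systems, and that $K$-systems are strongly mixing.

Choosing the profiles $\omega(j)$ independently could destroy the convergence of $\sum_jf_j$. Instead, we let a very slow random walk select one of countably many independent copies of $\omega$. This is a variant of the random walk in random scenery, whose $K$-property goes back to Meilijson \cite{Me}.

\begin{prop}\label{walk}
Let $U\subset X_k$ have finite energy. There are a $K$-system $(\Sigma,\PP,\sigma)$ and a random variable $\xi:\Sigma\to\mathcal P(U)\cup\{*\}$ such that
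\[\PP(\xi\ne*)>0\quad\text{and}\quad\sum_{j\in\Z}\xi_j\circ\sigma^j<\infty\quad\text{almost surely}.\]
\end{prop}
\begin{proof}
Let $\mu$ be given by Lemma~\ref{corr}. Choose integers $1\le R_1<R_2<\cdots$ with
\[\int\min\Big(1,\sum_{|j|>R_s}f_j\Big)\,d\mu\le4^{-s}.\]
Let $\Gamma=\bigoplus_{s\ge1}\Z/2\Z$, with canonical generators $\gamma_s$, and let $\Gamma_s$ be the subgroup generated by $\gamma_1,\dots,\gamma_s$. Define a probability $\rho$ on $\Gamma$ by $\rho(\gamma_s)=2^{-s-1}/R_s$, the remaining mass being put at $0$. In particular, $\rho(0)\ge1/2$.

We let $\Sigma=\Gamma^\Z\times\Omega^\Gamma$, $\PP=\rho^\Z\otimes\mu^\Gamma$ and
\[\sigma\big((g_n)_n,(\omega^\gamma)_\gamma\big)=\big((g_{n+1})_n,(\tau\omega^{\gamma+g_0})_\gamma\big).\]
This skew product is invertible and preserves $\PP$. Put $\xi=\omega^0(0)$, so that $\PP(\xi\ne*)>0$. If $(S_n)_{n\in\Z}$ is defined by $S_0=0$ and $S_{n+1}=S_n+g_n$, then $\xi_j\circ\sigma^j=f_j(\omega^{S_j})$.

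We first prove that the series converges. The probability that $g_n=\gamma_s$ for some $-R_s\le n<R_s$ is at most $2^{-s}$. By the Borel--Cantelli lemma, almost surely, for all large $s$ we have $S_j\in\Gamma_s$ whenever $|j|\le R_{s+1}$. For these $s$,
\[\sum_{R_s<|j|\le R_{s+1}}f_j(\omega^{S_j})\le W_s:=\sum_{\gamma\in\Gamma_s}\sum_{|j|>R_s}f_j(\omega^\gamma).\]
Since $\E\min(1,W_s)\le2^s4^{-s}$, the series $\sum_sW_s$ converges almost surely.

It remains to check the $K$-property. Let $\Theta_n=(\omega^{\gamma+S_n})_\gamma$ and let $\F_n$ be generated by $\Theta_n$ and $(g_l)_{l\ge n}$. These $\sigma$-algebras decrease and generate the whole $\sigma$-algebra, and $\F_n=\sigma^{-n}\F_0$ because $\tau$ is invertible. Consider on $L^2(\mu^\Gamma)$ the operator
\[(\Pi\psi)\big((\omega^\gamma)_\gamma\big)=\sum_{g\in\Gamma}\rho(g)\,\psi\big((\omega^{\gamma+g})_\gamma\big).\]
It is an average of self-adjoint unitaries and $\rho(0)\ge1/2$, so $0\le\Pi\le I$. By strict convexity, a fixed vector of $\Pi$ is $\Gamma$-invariant. It is then constant, since Bernoulli actions of infinite groups are ergodic. The spectral theorem gives $\Pi^n\psi\to\int\psi\,d\mu^\Gamma$ in $L^2$.

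The functions $\phi=\chi(g_0,\dots,g_{r-1})\psi(\Theta_r)$, with $r\ge1$ and $\chi,\psi$ bounded, span a dense subspace of $L^2(\F_0)$. Each $\Theta_n$ has law $\mu^\Gamma$ and is independent of $(g_l)_{l\in\Z}$. For $n\ge r$, we thus get
\[\E(\phi\mid\F_n)=\E(\chi)\,(\Pi^{n-r}\psi)(\Theta_n),\]
which tends to $\E(\phi)$ in $L^2$. Hence $\bigcap_n\F_n$ is trivial.
\end{proof}

For hereditary frequent hypercyclicity, we need a special case of a theorem of Conze, which is used for the same purpose in \cite[Section 3]{BGMM}. We include its short proof.

\begin{lemma}\label{conze}
Let $(\Sigma,\PP,\sigma)$ be a $K$-system, let $\PP(E)>0$ and let $A\subset\N$ have positive lower density. Then $\{n\in A:\sigma^n\zeta\in E\}$ has positive lower density for almost every $\zeta$.
\end{lemma}
\begin{proof}
Put $M_N\phi=\frac1N\sum_{n\in A,\,n\le N}\phi\circ\sigma^n$. If $\phi\in L^2(\F_l)\ominus L^2(\F_{l+1})$, the functions $\phi\circ\sigma^n$ are orthogonal, so $M_N\phi\to0$ almost surely by Rajchman's strong law of large numbers. Such functions span a dense subspace of the mean zero functions in $L^2$. Moreover, $\limsup_N|M_N\phi|\le\|\phi\|_1$ almost surely for every $\phi\in L^2$, by Birkhoff's theorem. It follows that $M_N(1_E-\PP(E))\to0$ almost surely.
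\end{proof}

\section{Frequent hypercyclicity, mixing measures and chaos}\label{fhc}

\subsection{Frequent hypercyclicity and mixing measures}

Consider a sequence $(U_i)_{i\ge1}$ in which each $U_i$ is a closed ball or a singleton in some $X_{k_i}$. We call it \emph{admissible} if every $U_i$ has finite energy and if, for every non-empty open set $O\subset Y$, there are a finite set $I\subset\N$ and $\varepsilon>0$ such that
\begin{equation}\label{adm}
\sum_{i\in I}U_i+\{x\in Y:\|x\|<\varepsilon\}\subset O.
\end{equation}
Assertion (1) of Theorem~\ref{main} provides an admissible sequence: take the closed balls with positive rational radii and with centres in countable dense subsets of the spaces $X_k$. Similarly, if the vectors $y\in X_k$ for which $\{y\}$ has finite energy span a dense subspace of $X_k$ for every $k$, then countably many multiples of such vectors form an admissible sequence of singletons.

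\begin{prop}\label{suff}
Assume that there is an admissible sequence $(U_i)$.
\begin{enumerate}[\upshape (a)]
\item $B$ is $\mathcal U$-frequently hypercyclic.
\item If $J=\N$, or if all the $U_i$ are singletons, then $B$ is hereditarily frequently hypercyclic.
\item If $T_k$ is weakly compact for infinitely many $k>0$, there are a $K$-system $(\Sigma,\PP,\sigma)$ and a random vector $Z:\Sigma\to Y$ whose law has full support and such that $BZ=Z\circ\sigma$. In particular, this law is invariant and strongly mixing, and $B$ is hereditarily frequently hypercyclic.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the probability space.} Let $(\Sigma_i,\PP_i,\sigma_i)$ and $\xi^i$ be given by Proposition~\ref{walk} for $U_i$. Put
\[b_{i,j}=\xi^i_j\circ\sigma_i^j+2^{-|j|},\]
so that $\sum_jb_{i,j}<\infty$ almost surely. Let $(\theta_{i,j})_{j\in\Z}$ be the coordinates of a Bernoulli shift on $\{0,1\}^\Z$ in which $1$ has probability $q_i\in(0,1)$. On the product of these two systems, define
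\[H_i=\Big(\sum_{j\in\Z}\theta_{i,j}b_{i,j}\Big)^{1/p}\quad\text{and}\quad H_i'=\Big(\sum_{j\ne0}\theta_{i,j}b_{i,j}\Big)^{1/p}.\]
By Jensen's inequality, $\E\min(1,H_i^p)\le\E\min(1,q_i\sum_jb_{i,j})$, and this tends to $0$ with $q_i$. We fix $q_i$ so that $H_i>2^{-i}$ has probability at most $2^{-i}$.

Let $(\Sigma,\PP,\sigma)$ be the product over $i$ of all these systems. It is a $K$-system. After discarding an invariant null set, we have $\sum_iH_i<\infty$ everywhere. We say that $(i,m)$ is \emph{active} at $\zeta\in\Sigma$ if $\theta_{i,m}(\zeta)=1$ and $\xi^i(\sigma^m\zeta)\ne*$. Equivalently, $(i,0)$ is active at $\sigma^m\zeta$.

For each non-empty open set $O\subset Y$, fix $I$ and $\varepsilon$ as in \eqref{adm} and let
\[E_O=\Big\{(i,0)\text{ is active for all }i\in I\text{ and }\sum_{i\in I}H_i'+\sum_{i\notin I}H_i<\varepsilon\Big\}.\]
We claim that $\PP(E_O)>0$. Given $i$ and $\eta>0$, there is $R$ such that the event $\{\xi^i\ne*,\ \sum_{|j|>R}b_{i,j}<\eta^p\}$ has positive probability. By prescribing $\theta_{i,j}$ for $|j|\le R$, we see that both $\{H_i<\eta\}$ and $\{(i,0)\text{ is active},\ H_i'<\eta\}$ have positive probability. Choose $L\ge1$ with $I\subset[1,L]$ and $2^{-L}<\varepsilon/2$, and apply this with $\eta=\varepsilon/(2L)$ to each $i\le L$. With probability at least $1-2^{-L}$, we also have $H_i\le2^{-i}$ for all $i>L$. The claim follows from the independence of the factors.

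\emph{Step 2: the vectors.} Let $\zeta\in\Sigma$ and $N\in\N$. We show that there is $x\in Y$ such that, for all $O$,
\begin{equation}\label{model}
0\le n\le N\ \text{ and }\ \sigma^n\zeta\in E_O\quad\Longrightarrow\quad B^nx\in O.
\end{equation}
For each pair $(i,m)$ active at $\zeta$ with $m\ge0$, we choose $z_{i,m}\in X_{k_i+m}$ such that $B^mz_{i,m}\in U_i$ and
\begin{equation}\label{choice}
\|B^nz_{i,m}\|^p\le\xi^i_{m-n}(\sigma^m\zeta)+2^{-|m-n|}=b_{i,m-n}(\sigma^n\zeta)\quad\text{for }0\le n\le N.
\end{equation}
To do so, apply \eqref{profile} to the profile $\xi^i(\sigma^m\zeta)$ and take $z_{i,m}=B^{m_l-m}z_l$ with $l$ large. For the other pairs with $m\ge0$, put $z_{i,m}=0$.

For fixed $i$ and $n$, the vectors $B^nz_{i,m}$ lie in different coordinates. Since $\theta_{i,m}(\zeta)=\theta_{i,m-n}(\sigma^n\zeta)$, it follows from \eqref{choice} that, for $0\le n\le N$,
\[\Big\|\sum_{m\ge0}B^nz_{i,m}\Big\|\le H_i(\sigma^n\zeta)\quad\text{and}\quad\Big\|\sum_{m\ge0,\,m\ne n}B^nz_{i,m}\Big\|\le H_i'(\sigma^n\zeta).\]
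The case $n=0$ shows that $x=\sum_i\sum_{m\ge0}z_{i,m}$ is well defined. If $0\le n\le N$ and $\sigma^n\zeta\in E_O$, then $B^nz_{i,n}\in U_i$ for all $i\in I$ and $\|B^nx-\sum_{i\in I}B^nz_{i,n}\|<\varepsilon$. Thus \eqref{adm} gives \eqref{model}.

\emph{Step 3: proof of {\upshape(a)}.} We use a Baire argument as in \cite{BG}. Given $O$ and $M\ge1$, the set
\[G(O,M)=\bigcup_{N\ge M}\big\{x\in Y:|N_B(x,O)\cap[1,N]|>\PP(E_O)N/2\big\}\]
is open. Let $O'$ be another non-empty open set. By Birkhoff's theorem, there are $\zeta\in E_{O'}$ and $N\ge M$ such that $\sigma^n\zeta\in E_O$ for more than $\PP(E_O)N/2$ integers $n\in[1,N]$. The vector given by \eqref{model} belongs to $O'\cap G(O,M)$, so $G(O,M)$ is dense. The intersection of these sets over all $M$ and all $O$ in a countable base is non-empty and consists of $\mathcal U$-frequently hypercyclic vectors.

\emph{Step 4: proof of {\upshape(b)}.} If $J=\N$, then $B^nz_{i,m}=0$ for $n\ge k_i+m$. If $U_i=\{y_i\}$, then for $n\ge m$ we have
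\[\|B^nz_{i,m}\|^p=\|B^{n-m}y_i\|^p=\xi^i_{m-n}(\sigma^m\zeta).\]
In both cases, for a given active pair $(i,m)$, the inequality in \eqref{choice} is automatic for all but finitely many $n$. Step 2 therefore works with $N=\infty$. Given non-empty open sets $(O_l)_{l\ge1}$ and sets $(A_l)_{l\ge1}$ of positive lower density, Lemma~\ref{conze} provides $\zeta$ such that each set $\{n\in A_l:\sigma^n\zeta\in E_{O_l}\}$ has positive lower density. We conclude by \eqref{model}.

\emph{Step 5: proof of {\upshape(c)}.} For every $a\in\mathcal P(U_i)$, there is $u\in\prod_{j\in\Z}X_{k_i+j}$ such that
\begin{equation}\label{path}
u_0\in U_i,\qquad Bu_j=u_{j-1}\quad\text{and}\quad\|u_j\|^p\le a_j\quad\text{for all }j\in\Z.
\end{equation}
Indeed, with the notation of \eqref{profile}, each sequence $(B^{m_l-j}z_l)_l$ is bounded. Up to finitely many terms, it is the image of another of these sequences under a weakly compact operator, so it is relatively weakly compact. By the Eberlein--\v Smulian theorem and a diagonal argument, we may assume that it has a weak limit $u_j$ for every $j$. These limits satisfy \eqref{path}, since $U_i$ is weakly closed.

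The pairs $(a,u)$ satisfying \eqref{path} form a closed subset of a Polish space. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, we can select $u=u^i(a)$ as a universally measurable function of $a$. Define
\[Z(\zeta)=\sum_{i\ge1}\ \sum_{j\in\Z:\ (i,j)\text{ active at }\zeta}u^i\big(\xi^i(\sigma^j\zeta)\big)_j.\]
The inner sum has norm at most $H_i(\zeta)$, and at most $H_i'(\zeta)$ if the term $j=0$ is omitted. Hence $Z$ is well defined and takes its values in $O$ on $E_O$, so its law has full support. The relation $Bu_j=u_{j-1}$ gives $BZ=Z\circ\sigma$. The last two claims follow from the strong mixing of $\sigma$ and from Lemma~\ref{conze}.
\end{proof}

\subsection{Chaos}

By \cite[Proposition 3.5]{MP}, $B$ is chaotic if and only if, for every $k\in J$, the $k$-th coordinates of its fixed points span a dense subspace of $X_k$. When the dimensions are bounded, such fixed points can be extracted from the random vector $Z$.

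\begin{prop}\label{chaos}
If $d=\sup_k\dim X_k<\infty$ and there is an admissible sequence, then $B$ is chaotic.
\end{prop}
\begin{proof}
Let $\mathcal X$ be the space of all $v\in\prod_{j\in J}X_j$ such that $T_{j+1}v_{j+1}=v_j$ for every $j\in J$. The kernels of the maps $v\mapsto v_j$ on $\mathcal X$ decrease with $j$ and have trivial intersection. Every finite-dimensional subspace of $\mathcal X$ thus embeds in some $X_j$, and $\dim\mathcal X\le d$.

Let $Z$ be given by Proposition~\ref{suff}(c). Then $u=(Z_j\circ\sigma^{-j})_{j\in J}$ is a random element of $\mathcal X$, and $u_j$ has the same law as $Z_j$. Let $L$ be the linear span of the support of the law of $u$, equipped with any norm. Since the law of $Z_j$ has full support, the map $v\mapsto v_j$ sends $L$ onto $X_j$. We denote its norm by $\lambda_j$.

There is $c>0$ such that $\PP(|\varphi(u)|\ge c)\ge c$ for every $\varphi\in L^*$ of norm one. Otherwise, by compactness, some $\varphi$ of norm one would satisfy $\varphi(u)=0$ almost surely, contrary to the definition of $L$. For each $j$, the adjoint of $v\mapsto v_j$ attains its norm, so there is $\varphi\in L^*$ of norm one with $\|v_j\|\ge\lambda_j|\varphi(v)|$ on $L$. Therefore $\PP(\|Z_j\|\ge c\lambda_j)\ge c$. If $R$ is chosen so that $\PP(\|Z\|>R)\le c/2$, then
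\[R^p\ge\sum_{j\in J}\E\big(\|Z_j\|^p1_{\{\|Z\|\le R\}}\big)\ge\frac{c^{p+1}}2\sum_{j\in J}\lambda_j^p.\]
Hence $L\subset Y$. The elements of $L$ are thus fixed points of $B$, and $B$ is chaotic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)$ are clear. We have $(6)\Rightarrow(4)$ by Birkhoff's theorem, $(7)\Rightarrow(4)$ by \cite[Proposition 3.12]{MP} and $(2)\Rightarrow(1)$ by Proposition~\ref{nec}. Since (1) provides an admissible sequence, the remaining implications follow from Propositions~\ref{suff} and~\ref{chaos}.
\end{proof}

\section{Weighted shifts on trees}\label{trees}

Let $V$ be a countable directed tree, and let $\Chi^j(v)$ be the set of descendants of $v$ at distance $j$. Given positive numbers $(\alpha_v)_{v\in V}$, we consider the space $\ell^p(V,\alpha)$ with norm $\|x\|^p=\sum_v|\alpha_vx_v|^p$, its canonical basis $(e_v)$ and the shift
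\[(Bx)_v=\sum_{w\in\Chi(v)}x_w,\]
which we assume to be bounded. Every weighted backward shift on $\ell^p(V)$ with non-zero weights is conjugate to such an operator, and conversely (see \cite{GP}). It is a shift $B_{(T_k)}$, the space $X_k$ being supported by the $k$-th generation $V_k$.

On a rooted tree without leaves, the infima of Definition~\ref{energy} can be computed like electrical resistances. We put $R_v(\emptyset)=0$. If $D\subset\N$ is finite and non-empty, $j=\min D$ and $D'=\{l-j:l\in D,\ l>j\}$, we put
\[R_v(D)=\Big(\sum_{w\in\Chi^j(v)}\big(\alpha_w^p+R_w(D')\big)^{-\frac1{p-1}}\Big)^{1-p}\quad\text{if }p>1,\]
and $R_v(D)=\inf_{w\in\Chi^j(v)}(\alpha_w+R_w(D'))$ if $p=1$.

\begin{cor}\label{cortree}
For every countable directed tree and every $1\le p<\infty$, the assertions {\upshape(1)--(5)} of Theorem~\ref{main} are equivalent for $B$ on $\ell^p(V,\alpha)$. If the tree is rooted and has no leaves, they hold if and only if, for every $v\in V$, there are $C,\delta>0$ and, for infinitely many $N$, a set $F\subset\{1,\dots,N\}$ with $|F|\ge\delta N$ such that
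\[R_v\big((m-F)\cap\N\big)\le C\quad\text{for all }m\in F.\]
\end{cor}
\begin{proof}
Let $v\in V_k$. If $z\in X_{k+m}$ and $|(B^mz)_v|>1$, we denote by $z^v$ the restriction of $z$ to $\Chi^m(v)$ divided by $(B^mz)_v$. Then
\begin{equation}\label{restr}
B^mz^v=e_v\quad\text{and}\quad\|B^nz^v\|\le\|B^nz\|\quad\text{for }0\le n\le m.
\end{equation}

The first statement follows from Theorem~\ref{main} unless the tree is unrooted and $p=1$. In this case, assume (1). By Proposition~\ref{suff}(b), it suffices to show that the singletons of finite energy span a dense subspace of each $X_k$.

If $\inf_{V_k}\alpha=0$, the vectors $e_v-e_w$, with $v\ne w$ in $V_k$, span a dense subspace of $X_k$, and their orbits are eventually zero. We apply (1) to $\{y\in X_k:|y_v|>1,\ |y_w|>1\}$ and replace each $z$ by $z^v-z^w$. By \eqref{restr}, $\{e_v-e_w\}$ has finite energy.

If $\inf_{V_k}\alpha>0$ and $v\in V_k$, the set $U=\{y\in X_k:|y_v-2|+\sum_{w\ne v}|y_w|<1\}$ is open. For $y\in U$ and $n\ge0$, the coordinate of $B^ny$ at the $n$-th ancestor of $v$ has modulus greater than $1$, so $\|B^ne_v\|\le\|B^ny\|$. The inequality in \eqref{restr} then holds for all $n\ge0$ whenever $B^mz\in U$. Hence $\{e_v\}$ has finite energy.

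Suppose now that the tree is rooted and has no leaves. The orbit of $e_v$ is eventually zero, so (1) and \eqref{restr} imply that every $\{e_v\}$ has finite energy. The converse follows from Proposition~\ref{suff}. It thus remains to check that, for $D\subset[1,m]$,
\[R_v(D)=\inf\Big\{\sum_{l\in D}\|B^{m-l}z\|^p: z\text{ is supported by }\Chi^m(v),\ B^mz=e_v\Big\}.\]
We argue by induction on $|D|$. Write $B^{m-j}z=\sum_{w\in\Chi^j(v)}t_we_w$ with $j=\min D$. The subtrees issued from these vertices $w$ are disjoint. By the induction hypothesis, the infimum is therefore that of $\sum_w|t_w|^p(\alpha_w^p+R_w(D'))$ under the constraint $\sum_wt_w=1$, where finitely supported families $(t_w)$ suffice. By H\"older's inequality and its equality case, this infimum is $R_v(D)$.
\end{proof}

By Theorem~\ref{main}(c), frequent hypercyclicity and chaos coincide on trees whose generations have bounded size. We now show that this fails for an arbitrarily slow growth. As in the examples of \cite[Section 3]{MP}, the branch that we follow depends on the time at which the target has to be reached.

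\begin{proof}[Proof of Theorem~\ref{sharp}(c)]
For $s\ge1$, let $b_s=2^{s+5}$, $P_s=b_1\cdots b_s$ and $l_s=s(s+1)/2+6s$. Then
\[2^{l_s}=2^sP_s\quad\text{and}\quad\sum_{s\ge1}\frac{l_s}{b_s}=\frac12.\]
Put $P_0=M_0=1$. For $s\ge1$, choose integers $M_s\ge l_s$ such that $M_{s+1}>2(M_s+b_s)$ and $d_k\ge P_s$ for all $k\ge M_s$.

For $M_s\le j<M_{s+1}$, the generation $V_j$ consists of the vertices $(j;c_1,\dots,c_s)$ with $0\le c_t<b_t$. Thus $|V_j|=P_s\le d_j$. The parent of a vertex is obtained by replacing $j$ by $j-1$, and by deleting $c_s$ if $j=M_s$. We define
\[\alpha_{(j;c_1,\dots,c_s)}=\begin{cases}P_s\big(2^{-j}+4^{-(j-M_s-c_s)}\big)&\text{if $s\ge1$ and $j\ge M_s+c_s$},\\ P_s2^{-j}&\text{otherwise}.\end{cases}\]
For $j=M_{s+1}-1$, the second term in the bracket is at most $2^{-j}$. It follows that $\alpha_v\le4\alpha_w/|\Chi(v)|$ for every $w\in\Chi(v)$, and hence that $\|B\|\le4$ on $\ell^p(V,\alpha)$.

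Let $A$ be the set of all $n\ge1$ such that $b_s$ does not divide $n+r$ for any $s\ge1$ and any $0\le r<l_s$. A given $s$ excludes at most $Nl_s/b_s$ elements of $[1,N]$, so $|A\cap[1,N]|\ge N/2$ for all $N$.

Let $v\in V_k$ and $m\ge1$. Consider the infinite branch through $v$ determined by
\[M_s+c_s\equiv k+m\pmod{b_s}\quad\text{for all $s$ with }M_s>k,\]
and let $z_m$ be the basis vector of generation $k+m$ on this branch. Then $B^mz_m=e_v$. If $n\in A$, $j=k+m-n$ and $M_s>k$, then $j-M_s-c_s\equiv-n\pmod{b_s}$, so that $j-M_s-c_s\notin[0,l_s)$. Therefore
\[\sum_{n\in A}\|B^nz_m\|\le\sum_{s\ge0}2P_s2^{-M_s}+\sum_{s:\,M_s\le k}2P_s+\sum_{s\ge1}2P_s4^{-l_s}<\infty.\]
This bound does not depend on $m$. Taking $F=A\cap[1,N]$, we see that $\{e_v\}$ has finite energy. By Proposition~\ref{suff}, $B$ is frequently hypercyclic.

Finally, suppose that $Bx=\lambda x$ with $|\lambda|=1$, and that $x_v\ne0$ for some $v\in V_k$. If $M_s>k$, then $|x_v|\le\sum_{w\in V_{M_s}}|x_w|$, so $|x_w|\ge|x_v|/P_s$ for some $w=(M_s;c_1,\dots,c_s)$. There is no branching between $w$ and $w'=(M_s+c_s;c_1,\dots,c_s)$, so $|x_{w'}|=|x_w|$. As $\alpha_{w'}\ge P_s$, we get $\alpha_{w'}|x_{w'}|\ge|x_v|$ for infinitely many vertices $w'$, which is impossible. Thus $B$ has no unimodular eigenvalue. In particular, it has no non-zero fixed point and it is not chaotic.
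\end{proof}

\section{Counterexamples on sums of copies of $\ell^1$}\label{counter}

In both examples of this section, $T$ has arbitrarily long orbit segments with uniformly bounded sums of norms, but too few infinite orbits that are frequently bounded. The first feature is used as follows.

\begin{lemma}\label{segments}
Let $T$ be an operator on a separable Banach space $X$. Call $y\in X$ \emph{good} if, for every $\varepsilon>0$, there is $C>0$ such that for every $N\ge1$ some $z\in X$ satisfies
\[\|T^Nz-y\|<\varepsilon\quad\text{and}\quad\sum_{n=0}^{2N}\|T^nz\|\le C.\]
If the good vectors span a dense subspace, then $B_T$ satisfies assertion {\upshape(1)} of Theorem~\ref{main} on $\ell^p(X,J)$.
\end{lemma}
\begin{proof}
The good vectors form a closed subspace, so every vector is good. In Definition~\ref{energy}, take $F=\{1,\dots,N\}$ and use the vector $T^{N-m}z$ for $m\in F$.
\end{proof}

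The two constructions share the following data. Let $N_i=(i+2)!$ for $i\ge0$. Since $N_i/N_{i+1}\to0$,
\begin{equation}\label{meets}
\text{a set of positive lower density meets $[2N_i,N_{i+1})$ for all large $i$.}
\end{equation}
We fix integers $\pi(i)\ge0$ and $t_i$, for $i\ge1$, such that
\[N_{\pi(i)+1}\le t_i\le N_i\]
and such that every pair $(v,t)$ with $v\ge0$ and $t\ge N_{v+1}$ equals $(\pi(i),t_i)$ for infinitely many $i$. To get them, list these pairs with infinite repetition and replace the $i$-th one by $(0,N_1)$ whenever its second entry exceeds $N_i$. Note that $\pi(i)<i$.

\subsection{The bilateral case}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Let $X$ be the weighted $\ell^1$-space whose basis consists of vectors $e_{i,n}$ ($i\ge0$, $n\in\Z$) and $f_{i,n}$ ($i\ge1$, $n\in\Z$, $n<t_i$), with
\[\|e_{i,n}\|=\max(2^{-|n|},2^{n-N_i})\le2^n\quad\text{and}\quad\|f_{i,n}\|=4^n2^{-t_i}.\]
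For $n\ge t_i$, we put $f_{i,n}=e_{i,n}-e_{\pi(i),n}$. The formulas
\[Te_{i,n}=e_{i,n+1}\quad\text{and}\quad Tf_{i,n}=f_{i,n+1}\qquad(n\in\Z)\]
are consistent and define an operator of norm at most $8$.

We show that each basis vector $y$ is good. We have $y=u_{n_0}$, where $(u_n)_{n\in\Z}$ is one of the orbits $(e_{i,n})_n$ or $(f_{i,n})_n$. Thus $\sum_{n\le0}\|u_n\|<\infty$ and, for all large $n$, $u_n=\sum_{v\in S}c_ve_{v,n}$ with $|S|\le2$ and $c_v=\pm1$. Given $\varepsilon>0$, fix $t>n_0$ so large that this formula holds for $n\ge t$, that $t\ge N_{v+1}$ for $v\in S$, and that $4^{n_0}2^{1-t}<\varepsilon$. Given $N$, choose for each $v\in S$ an index $i(v)$ with $\pi(i(v))=v$, $t_{i(v)}=t$ and $N_{i(v)}\ge2(n_0+N)$. The orbit
\[u_n'=u_n+\sum_{v\in S}c_vf_{i(v),n}\]
satisfies $\|u_n'-u_n\|\le4^n2^{1-t}$ for $n<t$. For $t\le n\le n_0+N$, we have $u_n'=\sum_{v\in S}c_ve_{i(v),n}$ and hence $\|u_n'\|\le2^{1-n}$. So $\sum_{n\le n_0+N}\|u_n'\|$ is bounded independently of $N$, and we can take $z=u'_{n_0-N}$. By Lemma~\ref{segments} and Theorem~\ref{main}, $B_T$ is $\mathcal U$-frequently hypercyclic on $\ell^p(X,\Z)$.

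For $z\in X$, let $a_i$ and $m_i$ be the coefficients of $e_{i,0}$ and $f_{i,0}$ in $z$, with $m_0=0$. Since $\|e_{i,0}\|=1$, the formula $\varphi(z)=\sum_ia_i$ defines a non-zero continuous functional. We claim that $\varphi(z)=0$ if $\|T^nz\|\le1$ for all $n$ in a set $D$ of positive lower density. For $n\ge N_v$, the coefficient of $e_{v,n}$ in $T^nz$ is
\begin{equation}\label{coef}
a_v+m_v-\sum_{i:\ \pi(i)=v,\ t_i\le n}m_i,
\end{equation}
and its modulus is at most $2^{N_v-n}$ if $n\in D$. The sum is empty when $n<N_{v+1}$. By \eqref{meets}, we get $|a_v+m_v|\le2^{-N_v}$ for all large $v$, and therefore $\sum_i|m_i|<\infty$. Letting $n\to\infty$ along $D$ in \eqref{coef}, we obtain $a_v+m_v=\sum_{\pi(i)=v}m_i$ for every $v$. Summing over $v$ proves the claim.

Suppose that $x$ is a frequently hypercyclic vector for $B_T$. The set $D=\{n:\|B_T^nx\|<1\}$ has positive lower density. For $m\ge0$, the vector $(B_T^mx)_0=T^mx_m$ satisfies the assumption of the claim with the set $(D-m)\cap\N$. All these vectors thus lie in $\ker\varphi$, whereas they should be dense in $X$.
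\end{proof}

\subsection{The unilateral case}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Put $t_0=1$. Let $X$ be the weighted $\ell^1$-space with basis $e_{i,j}$ ($i\ge0$, $j\ge t_i$), where
\[\|e_{i,j}\|=4^{t_i}2^{-j}\ \text{ if }j\le N_i\quad\text{and}\quad\|e_{i,j}\|=2^j\ \text{ if }j>N_i.\]
We define $Te_{0,1}=0$, $Te_{i,t_i}=e_{\pi(i),t_i-1}$ for $i\ge1$, and $Te_{i,j}=e_{i,j-1}$ for $j>t_i$. Since $\|e_{i,j}\|\le2^j$, with equality for $j=t_i$, we have $\|T\|\le2$.

Each $e_{v,j}$ is good. Indeed, fix $t>j$ with $t\ge N_{v+1}$. Given $N$, choose $i$ such that $(\pi(i),t_i)=(v,t)$ and $N_i\ge j+N$. Let $z=e_{v,j+N}$ if $j+N<t$ and $z=e_{i,j+N}$ otherwise. Then $T^Nz=e_{v,j}$ and
\[\sum_{n\ge0}\|T^nz\|\le\sum_{1\le l<t}2^l+\sum_{l\ge t}4^t2^{-l}\le3\cdot2^t.\]
By Lemma~\ref{segments} and Theorem~\ref{main}(a), $B_T$ is frequently hypercyclic on $\ell^p(X,\N)$.

We claim that $u_0=0$ whenever $(u_n)_{n\ge0}$ satisfies $Tu_{n+1}=u_n$ and is bounded on a set $D$ of positive lower density. Put $u_{-n}=T^nu_0$ and fix $j_0\ge1$. Let $c_{i,j}$ be the coefficient of $e_{i,j}$ in $u_{j-j_0}$, and let $m_i=c_{i,t_i}$. By the definition of $T$,
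\[c_{v,j}=m_v-\sum_{i:\ \pi(i)=v,\ t_i\le j}m_i\quad\text{for }j\ge t_v.\]
There is $C$ such that $|c_{v,j}|\le C2^{-j}$ whenever $j\in D+j_0$ and $j>N_v$. As before, \eqref{meets} gives $\sum_i|m_i|<\infty$, and letting $j\to\infty$ along $D+j_0$ gives $m_v=\sum_{\pi(i)=v}m_i$. We iterate this identity $r$ times. Since $\pi(i)<i$, we get $|m_v|\le\sum_{i\ge r}|m_i|$ for every $r$. Hence all the $m_v$ and all the $c_{v,j}$ vanish. As $j_0$ is arbitrary, the claim follows.

Let $\nu$ be an invariant probability measure for $B_T$. By Kolmogorov's extension theorem, there is a stationary sequence $(x^{(n)})_{n\in\Z}$ of random vectors with law $\nu$ such that $B_Tx^{(n)}=x^{(n+1)}$ almost surely. By Birkhoff's theorem, $(x^{(-n)})_{n\ge0}$ is almost surely bounded on some set of positive density. For each $k\ge1$, the claim applied to $u_n=x^{(-n)}_{k+n}$ gives $x^{(0)}_k=0$ almost surely. Therefore $\nu=\delta_0$.
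\end{proof}

\end{document}
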